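# A short proof of Raum's theorem on the fusion rules of free complexifications

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raum proved that free complexification preserves free fusion rules for orthogonal compact matrix quantum groups satisfying a parity condition, and he computed the new rules. We give a short proof that does not use the classification of the irreducible corepresentations of a free product. We obtain the fusion rules first, from a single three-term identity, and irreducibility follows from them.

## 1. Previous work and what is new

Banica and Vergnioux introduced free fusion rules in [BV]. Banica [B97] had computed the rules of the free unitary quantum group, which is the free complexification of the free orthogonal one. He studied free complexification in general in [B08]. The general theorem on fusion rules, Theorem 1 below, is due to Raum [R, Theorems 5.1 and 5.5].

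To my knowledge, Raum's proof is the only one in this generality. It starts from Wang's classification [Wa] of the irreducible corepresentations of a free product, and proceeds in four stages:

1. It lists the irreducibles of the complexification as "reduced" words over an auxiliary alphabet.
2. It relabels them, using decompositions into "connected" words over a second alphabet.
3. It multiplies connected words that "fit together".
4. It treats general products by a case distinction and an induction over connected components.

Vergnioux and Voigt [VV, §4] and Freslon and Martos [FM, Proposition 3.14] also describe irreducibles of free complexifications inside Wang's list. The partition methods of Freslon and Weber [FW, F] give the fusion rules of noncrossing partition quantum groups, whereas Theorem 1 assumes no partition structure. Gromada [G] describes the relations and intertwiners of general free complexifications.

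**What is new here is the proof.** We use the same corepresentations as Raum, but reverse the order of the argument. The free fusion rules are equivalent to a recursion that changes only the two letters where two words meet. This recursion passes to the complexification by one substitution, with no knowledge of irreducibility. Counting invariant vectors then shows that our corepresentations are irreducible and pairwise inequivalent.

This removes Wang's classification, the auxiliary alphabet, the matching of two labellings and the induction over components. The only fact about free products of C\*-algebras that we need is the existence of the free product state. No result of [R] is used.

The recursive way of writing such fusion rules is standard; see for instance [FM, §3.2]. The idea of deducing irreducibility from a product formula goes back at least to [B97].

Section 3 contains the whole proof. Section 4 recovers the applications and the isomorphism theorem of [R].

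## 2. The statement

### Corepresentations

Corepresentations are finite-dimensional, nondegenerate and considered up to equivalence. We write $V+W$ for the direct sum, $VW$ for the tensor product, $\overline V$ for the conjugate and $1$ for the trivial corepresentation. We use the following basic facts [Wo, NT].

* Every corepresentation is a sum of irreducibles.
* We have $\overline{VW}=\overline W\,\overline V$ and $\dim\operatorname{Hom}(V,W)=\dim\operatorname{Hom}(1,\overline VW)$.
* The Haar state vanishes on the entries of every nontrivial irreducible.
* The irreducibles of a compact matrix quantum group $(A,U)$ are the irreducible summands of products of copies of $U$ and $\overline U$.

Let $Z=\langle z\rangle$ be an infinite cyclic group, and let $B=A*C^*(Z)=A*C(S^1)$. The comultiplication of $A$ extends to $B$ by $\Delta(z)=z\otimes z$. The *free complexification* $(\widetilde A,\widetilde U)$ is the C\*-subalgebra of $B$ generated by the entries of $\widetilde U=Uz$. Intertwiners are scalar matrices, so they are the same over $\widetilde A$ as over $B$.

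### Free fusion rules

A *fusion set* is a set $S$ with an involution $s\mapsto\bar s$ and a partially defined product $s\cdot t$ such that
$$s\cdot t=\bar r\iff t\cdot r=\bar s .$$
The product is required to be associative, with "undefined" treated as an absorbing value.

Let $S^*$ be the free monoid on $S$, with empty word $e$. Put
$$\overline{s_1\cdots s_k}=\bar s_k\cdots\bar s_1,\qquad (xs)\cdot(ty)=x(s\cdot t)y .$$
The product $x\cdot y$ is undefined if $x$ or $y$ is empty. *Throughout, a term containing an undefined product is zero.*

Consider the following condition on a family $(X_w)_{w\in S^*}$ of corepresentations with $X_e=1$:
$$X_xX_y=\sum_{x=ac,\ y=\bar cb}\bigl(X_{ab}+X_{a\cdot b}\bigr)\qquad(x,y\in S^*).\tag{F}$$
We say that $A$ has *free fusion rules over $S$* if its irreducibles can be labelled bijectively as $(U_w)_{w\in S^*}$ so that $U_e=1$, $\overline{U_w}=U_{\bar w}$ and (F) holds.

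### The complexified fusion set

Suppose that $(A,U)$ has free fusion rules over $S$, that $\overline U=U$, and that no odd power of $U$ contains $1$.

Each $U_w$ is contained in some $U^k$. If it is also contained in $U^l$, then $1\subset\overline{U_w}U_w\subset U^{k+l}$, so $k+l$ is even. Hence the *parity* $p(w)=k\bmod 2$ is well defined. By (F) and $\overline U=U$,
$$p(xy)=p(x)+p(y),\qquad p(s\cdot t)=p(s)+p(t),\qquad p(\bar s)=p(s).$$

Define
$$\widetilde S=\{(i,s,j): s\in S,\ i,j\in\{0,1\},\ i+j\equiv p(s) \bmod 2\},$$
with the operations
$$\overline{(i,s,j)}=(j,\bar s,i),\qquad (i,s,j)\cdot(k,t,l)=(i,s\cdot t,l).$$
The product is defined exactly when $j=k$ and $s\cdot t$ is defined. The outer indices behave like those of matrix units, so $\widetilde S$ inherits the axioms of a fusion set from $S$.

This is Raum's fusion set. His $S^{(1)}_{\rm even}$, $S^{(2)}_{\rm even}$, $S^{(1)}_{\rm odd}$, $S^{(2)}_{\rm odd}$ correspond to $(i,j)=(0,0),(1,1),(0,1),(1,0)$. (The table in the arXiv version has one misprint: $S^{(1)}_{\rm odd}\cdot S^{(2)}_{\rm even}$ should lie in $S^{(1)}_{\rm odd}$, as it does in his final corollary.)

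**Theorem 1 (Raum).** *Let $(A,U)$ be a compact matrix quantum group with $\overline U=U$ and with free fusion rules over $S$. Assume that no odd power of $U$ contains $1$. Then $(\widetilde A,\widetilde U)$ has free fusion rules over $\widetilde S$. The letter $(i,s,j)$ labels $z^{-i}U_sz^j$.*

## 3. The proof

**Lemma 2.** *For any fusion set and any family with $X_e=1$, condition (F) is equivalent to*
$$X_{xs}X_{ty}=X_{xsty}+X_{x(s\cdot t)y}+\delta_{\bar s,t}\,X_xX_y\tag{R}$$
*for all words $x,y$ and all letters $s,t$.*

*Proof.* Let $\Sigma(x,y)$ be the right side of (F). Separating $c=e$ from the terms in which $c$ ends in $s$ gives
$$\Sigma(xs,ty)=X_{xsty}+X_{x(s\cdot t)y}+\delta_{\bar s,t}\,\Sigma(x,y).$$
So (F) implies (R). The converse follows by induction on length, since (F) is trivial when $x$ or $y$ is empty. ∎

### Construction

Let $M$ be the free product of the monoids $S^*$ and $Z$. Every $m\in M$ has a unique normal form
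$$m=g_0w_1g_1\cdots w_rg_r\qquad(r\ge0),$$
where the $w_i\in S^*$ are nonempty, the $g_i$ lie in $Z$, and $g_1,\dots,g_{r-1}\ne1$. Define a corepresentation of $B$ by
$$[m]=g_0U_{w_1}g_1\cdots U_{w_r}g_r.\tag{1}$$
Clearly $[gmg']=g[m]g'$ for $g,g'\in Z$.

Let $\varphi:\widetilde S^*\to M$ be the monoid homomorphism with $\varphi(i,s,j)=z^{-i}sz^j$, and put
$$W_x=[\varphi(x)]\qquad(x\in\widetilde S^*).$$
Then $W_e=1$. Conjugation reverses the product (1) and conjugates each factor, so $\overline{W_x}=W_{\bar x}$.

### Step 1. The family $(W_x)$ satisfies (F)

We claim that, for $m,n\in M$, $s,t\in S$ and $g\in Z$,
$$[ms]\,g\,[tn]=[msgtn]+\delta_{g,1}\Bigl([m(s\cdot t)n]+\delta_{\bar s,t}\,[m][n]\Bigr).\tag{2}$$
For $g\ne1$ this is the definition (1).

For $g=1$, write $m=m'v$ and $n=wn'$ with $v,w\in S^*$ as long as possible. By (1), we have $[m'q]=[m']U_q$ and $[qn']=U_q[n']$ for all $q\in S^*$. If $q\neq e$, we also have $[m'qn']=[m']U_q[n']$. So (2) is obtained from the relation (R) for $A$,
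$$U_{vs}U_{tw}=U_{vstw}+U_{v(s\cdot t)w}+\delta_{\bar s,t}\,U_vU_w,$$
by multiplying by $[m']$ on the left and by $[n']$ on the right.

Now let $x,y\in\widetilde S^*$, and let $\sigma=(i,s,j)$ and $\tau=(k,t,l)$ be letters of $\widetilde S$. Substituting $m=\varphi(x)z^{-i}$, $g=z^{j-k}$ and $n=z^l\varphi(y)$ in (2) gives
$$W_{x\sigma}W_{\tau y}=W_{x\sigma\tau y}+W_{x(\sigma\cdot\tau)y}+\delta_{j,k}\,\delta_{\bar s,t}\,W_x\,z^{l-i}\,W_y .$$
If $j=k$ and $t=\bar s$, then $i+j\equiv p(s)=p(t)\equiv j+l$, so $l=i$. The last term is therefore $\delta_{\bar\sigma,\tau}W_xW_y$. This is (R), and Lemma 2 gives (F).

### Step 2. The $W_x$ are irreducible and pairwise inequivalent

Let $\omega$ be the free product of the Haar state of $A$ and the canonical trace of $C^*(Z)$ [A, VDN]. It is a state on $B$ that vanishes on every nonempty alternating product of elements from the kernels of these two states.

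Let $x\ne e$. Then $\varphi(x)$ contains a letter of $S$, so by (1) every matrix entry $v_{ab}$ of $W_x$ is such an alternating product. An invariant vector $\xi$ satisfies $\sum_b v_{ab}\xi_b=\xi_a1$, and applying $\omega$ gives $\xi=0$. Thus $W_x$ does not contain $1$.

In the expansion (F) of $W_{\bar x}W_y$, the empty word occurs only when $a=b=e$. So it occurs once if $x=y$ and not at all otherwise. Hence
$$\dim\operatorname{Hom}(W_x,W_y)=\dim\operatorname{Hom}(1,W_{\bar x}W_y)=\delta_{x,y}.$$

### Step 3. The $W_x$ are exactly the irreducibles of $\widetilde A$

Let $U_w$ be a summand of $U$, so that $w=s_1\cdots s_r$ is odd. Let $i_k\in\{0,1\}$ be the parity of $s_1\cdots s_k$, so that $i_0=0$ and $i_r=1$. The word
$$x=(i_0,s_1,i_1)(i_1,s_2,i_2)\cdots(i_{r-1},s_r,i_r)$$
has $\varphi(x)=wz$, so $W_x=U_wz$. Therefore $\widetilde U=Uz$ and its conjugate are sums of corepresentations $W_x$. By (F), so are all their products. By Step 2, every irreducible of $\widetilde A$ is some $W_x$.

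For the converse we observe, as Raum does, that for $i,j\in\{0,1\}$ and $k\ge1$ with $k\equiv i+j$,
$$z^{-i}U^kz^j\ \text{ is an alternating product of $k$ factors }\ Uz=\widetilde U\ \text{ and }\ z^{-1}U=\overline{\widetilde U}.\tag{3}$$
Given $\sigma=(i,s,j)\in\widetilde S$, choose $k$ with $U_s\subset U^k$. Then $k\ge1$ and $k\equiv i+j$, so $W_\sigma\subset z^{-i}U^kz^j$ is a corepresentation of $\widetilde A$. By (F), we have $W_{\sigma_1\cdots\sigma_r}\subset W_{\sigma_1}\cdots W_{\sigma_r}$. So every $W_x$ is a corepresentation of $\widetilde A$. This proves Theorem 1. ∎

**Remark.** The proof needs $\overline U$ only to be equivalent to $U$. It also works unchanged for any nontrivial finite cyclic group $Z$, since all we used is that $z^{j-k}=1$ forces $j=k$ for $j,k\in\{0,1\}$. This agrees with [G, Theorem C].

## 4. Complements

This section covers the applications and the isomorphisms in [R]. No novelty is claimed for it.

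Call a matrix *orthogonal* if it is unitary and has self-adjoint entries. The algebra $A_o(n)$ is the universal C\*-algebra generated by the entries of an orthogonal $n\times n$ matrix $U=(u_{ab})$. We use the following quotients of it.

* In $A_h(n)$, the entries are partial isometries.
* In $A_{b'}(n)$, all row sums and column sums equal one element $c$.
* In $A_{s'}(n)$, both conditions hold.
* $A_b(n)$ and $A_s(n)$ are obtained from $A_{b'}(n)$ and $A_{s'}(n)$ by setting $c=1$. The entries in $A_s(n)$ are projections.

The free complexifications of $A_h(n)$, $A_s(n)$ and $A_b(n)$ are denoted by $A_k(n)$, $A_p(n)$ and $A_c(n)$.

**Corollary 3.** *For $n\ge4$, the quantum group $A_k(n)$ has free fusion rules over $\{E_{ij}:i,j\in\{0,1\}\}$. Here $\overline{E_{ij}}=E_{ji}$ and $E_{ij}\cdot E_{jl}=E_{il}$, and all other products are undefined. Moreover*
$$W_{E_{01}}=\widetilde U,\qquad W_{E_{10}}=\overline{\widetilde U},\qquad 1+W_{E_{00}}=(\tilde u_{ab}\tilde u_{ab}^*),\qquad 1+W_{E_{11}}=(\tilde u_{ab}^*\tilde u_{ab}).$$

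*Proof.* By [BV], $A_h(n)$ has free fusion rules over the two-element group $\{\alpha,\beta\}$ with identity $\beta$ and trivial conjugation. The letters satisfy $U_\alpha=U$ and $1+U_\beta=(u_{ab}^2)$.

The character $u_{ab}\mapsto-\delta_{a,b}$ shows that odd powers of $U$ have no nonzero invariant vectors, so Theorem 1 applies. Since $\alpha$ is odd and $\beta$ is even, there is exactly one letter $E_{ij}=(i,s,j)$ for each pair $(i,j)$. Finally, $\tilde u_{ab}\tilde u_{ab}^*=u_{ab}^2$ and $\tilde u_{ab}^*\tilde u_{ab}=z^{-1}u_{ab}^2z$. ∎

The parity hypothesis of Theorem 1 is also necessary.

**Proposition 4.** *Suppose that $\overline U=U$ and that some odd power of $U$ contains $1$. Then $\widetilde A=A*C(S^1)$, and its fusion rules are not free.*

*Proof.* For some odd $k$ we have $z\subset U^kz$, so $z\in\widetilde A$ by (3). Then $u_{ab}=\tilde u_{ab}z^{-1}\in\widetilde A$, and hence $\widetilde A=B$.

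The nontrivial irreducible $z$ satisfies $z\bar z=1$. This is impossible under free fusion rules, because $X_wX_{\bar w}$ contains $X_{w\bar w}$. ∎

**Theorem 5 ([R, Theorem 4.1]).** *There are isomorphisms of compact quantum groups*

1. $A_b(n)\cong A_o(n-1)$,
2. $A_{s'}(n)\cong A_s(n)\otimes C^*(\mathbb Z/2)$,
3. $A_{b'}(n)\cong A_b(n)*C^*(\mathbb Z/2)$,
4. $A_p(n)\cong A_s(n)*C(S^1)$,
5. $A_c(n)\cong A_b(n)*C(S^1)$.

*Proof.* Let $\xi=n^{-1/2}(1,\dots,1)^t$. This vector is invariant for $A_s(n)$ and $A_b(n)$, so parts 4 and 5 follow from Proposition 4. For the other parts we follow Raum.

Choose $T\in O(n)$ with first column $\xi$. The relations $U\xi=\xi c$ and $\xi^tU=c\,\xi^t$ say exactly that $T^tUT=\operatorname{diag}(c,V)$ for some matrix $V$. This block matrix is orthogonal exactly when $c$ is a self-adjoint unitary and $V$ is orthogonal. Hence $A_{b'}(n)\cong A_o(n-1)*C^*(\mathbb Z/2)$, and setting $c=1$ gives $A_b(n)\cong A_o(n-1)$. The comultiplications correspond because $T^tUT$ is a corepresentation. This proves parts 1 and 3.

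In $A_{s'}(n)$, the projections $u_{ab}^2$ sum to $1$ along every row and column. So distinct entries of a row of $U$ have product zero. This gives $cu_{ab}=u_{ab}^2=u_{ab}c$ and $c^2=1$.

Let $q_{ab}$ be the generators of $A_s(n)$, and let $\gamma$ generate $\mathbb Z/2$. The universal properties give mutually inverse \*-homomorphisms
$$u_{ab}\mapsto q_{ab}\otimes\gamma\qquad\text{and}\qquad q_{ab}\otimes1\mapsto u_{ab}^2,\quad 1\otimes\gamma\mapsto c .$$
The first preserves comultiplication because $\gamma$ is group-like. This proves part 2. ∎
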